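# An explicit intertwiner for the spectral localizer: a short proof of Kaad's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaad proved that the index homomorphism $K_0(A)\to K_0(B)$ of an even unbounded Kasparov module is computed by a spectral localizer $L$. We give a short proof. We write down an operator that intertwines the sign of a rescaled localizer with the sign of $\gamma H$, and we check its invertibility by a computation with complex numbers. Modulo compact operators, one corner of this intertwiner is the Fredholm operator defining the index pairing. The proof covers all of Kaad's admissible parameters and removes $\|H\|$ from his admissibility condition.

## 1. Introduction

### Setting

Let $B$ be a $\sigma$-unital $C^*$-algebra and $X=X_+\oplus X_-\ne0$ a countably generated graded Hilbert $B$-module. Let $\gamma$ be the grading operator and $\gamma_\pm=(1\pm\gamma)/2$. We write $\mathbb L(X)$ and $\mathbb K(X)$ for the adjointable and the compact operators, and $T\equiv T'$ if $T-T'$ is compact.

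Let $D$ be an odd selfadjoint regular operator on $X$ with compact resolvent. Let $H\in\mathbb L(X)$ be even, selfadjoint and invertible. Assume that $H$ is *Lipschitz*: it preserves $\operatorname{Dom}D$, and $[D,H]$ extends to an element of $\mathbb L(X)$. Put
$$
F=D(1+D^2)^{-1/2},\qquad S=\operatorname{sgn}H,\qquad Q=\tfrac12(1+S),\qquad g=\|H^{-1}\|^{-1},\qquad \delta=\|[D,H]\|.
$$

Fix an even continuous function $\phi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, such that
$$
c_\phi:=\frac{2}{\sqrt{2\pi}}\int|\omega\,\widehat\phi(\omega)|\,d\omega<\infty,\qquad\text{where}\quad \widehat\phi(\omega)=\frac1{\sqrt{2\pi}}\int\phi(x)e^{-i\omega x}\,dx .
$$
For $\kappa,\rho>0$ put $\Phi=\phi(D/\rho)$ and $\Psi=\phi(D/2\rho)$. Kaad's *spectral localizer* is the selfadjoint operator
$$
L=\gamma\,\Phi H\Phi+\kappa D\Psi^2-\gamma\,(1-\Psi^4)^{1/2}.
$$
It satisfies $L\equiv-\gamma$. If $L$ is invertible, the pair $(-\gamma,L)$ therefore defines by excision a class
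$$
[P]-[\gamma_-]\in K_0(\mathbb K(X)),\qquad P=\tfrac12(1+\operatorname{sgn}L).
$$
We write $\Lambda(H,D)\in K_0(B)$ for its image under the map induced by any adjointable isometry $X\to\ell^2(\mathbb N,B)$.

Throughout we assume
$$
C:=\Big(\kappa+\frac{c_\phi\, g}{\rho}\Big)\delta\;<\;\min\Big\{g^2,\frac{\kappa^2\rho^2}{4}\Big\}.\tag{1}
$$
This holds whenever $\kappa\delta<g^2$ and $\rho$ is large enough. Kaad's admissibility condition [K, Definition 6.6] is (1) with $c_\phi\|H\|$ in place of $c_\phi g$. Since $g\le\|H\|$, it implies (1).

### Results

**Theorem A.** *Under (1), $L$ is invertible, and there is a unitary $U\in\mathbb L(X)$ such that*
$$
\operatorname{sgn}L=U\operatorname{sgn}(\gamma H)\,U^*,\qquad U\equiv 1-Q+F\gamma Q .
$$

**Theorem B.** *Under (1),*
$$
\Lambda(H,D)=\operatorname{ind}\big(QFQ:QX_+\to QX_-\big)\quad\text{in }K_0(B).\tag{2}
$$
*Consequently, let $A$ be separable and let $(X,\pi,D)$ be an even unbounded Kasparov module from $A$ to $B$ with compact resolvent.*

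1. *If $Q=\pi(q)$ for a projection $q\in A$, then $\Lambda(H,D)=\langle[q],[X,\pi,F]\rangle$.*
2. *Let $p\in M_n(A^\sim)$ be a projection with $\pi(p)$ Lipschitz, and let $s(p)$ be its scalar part. Then*
$$
\Lambda\big(2\pi(p)-1,D^{\oplus n}\big)-\Lambda\big(2\pi(s(p))-1,D^{\oplus n}\big)=\big\langle[p]-[s(p)],[X,\pi,F]\big\rangle,
$$
*where each localizer is formed with any parameters satisfying (1).*

For admissible parameters, statements 1 and 2 are Kaad's main theorem in its two forms [K, Theorems 1.1 and 9.1].

### Previous work

For $B=\mathbb C$ and a sharp spectral cutoff, the formula is due to Loring and Schulz-Baldes [LS2], following their odd version [LS1]. Proofs by spectral flow appear in [LSS, DSW], and a semifinite version in [SS]. More recent Hilbert space treatments, also using spectral flow, are those of Berkolaiko, Shapiro and White [BSW], van den Dungen [vdD] and Schulz-Baldes [SB]. The proof in [vdD] combines Bott periodicity, a Kasparov product computation and a truncation step. Li and Mesland [LM] treat the odd pairing for general $B$ by $E$-theory.

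For the even pairing and general $B$, the only earlier proof I know is Kaad's. After showing that $L$ is invertible, he proceeds as follows.

- He proves independence of $\rho$, $\kappa$ and $\phi$ (Lemma 7.1).
- He deforms $H$ to its sign within the Lipschitz algebra (Proposition 4.2 and Lemma 7.2).
- He deforms $D$ until it commutes with $H$ (Proposition 7.3).
- He treats the commuting case by two further homotopies and a comparison with an index projection (Lemmas 8.1 and 8.2, Proposition 8.3).
- He identifies the result with the Kasparov product by Kucerovsky's criterion (Proposition 4.6).

### What is new

These steps are replaced here by one rescaling $D\mapsto tD$, one formula (6), and one scalar computation (Lemma 3). The proof needs no spectral flow, Bott periodicity, $E$-theory or unbounded Kasparov product. Theorem A, a unitary equivalence on $X$ itself without stabilization, appears to be new. So does the range (1) for general $B$.

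The other ingredients have known sources. Lemma 1 is classical (compare [BR, Theorem 3.2.32]). Lemma 2 is the squaring argument of [LS2, K], with one sharper inequality. Both are proved in full. Rescaling $D$ to obtain asymptotic commutativity is an idea of Connes and Higson [CH], applied to localizers in [LM]. Formula (6) is a modification of the classical intertwiner of two nearby projections [Ka, I.4.6].

### Standard facts used

We use the continuous functional calculus for $D$ [La, Chapter 10]. Even functions of $D$ commute with $\gamma$, odd functions anticommute with $\gamma$, and $f(D)$ is compact for $f\in C_0(\mathbb R)$. In particular $F^2\equiv1$.

We also use the theorem of Baaj and Julg [BJ] that $[F,T]\equiv0$ for Lipschitz $T$. This is what makes $(X,\pi,F)$ a Kasparov module, so it is already needed to state Theorem B. It gives $[F,H]\equiv0$ and hence $[F,Q]\equiv0$. The elementary facts about $KK_0(\mathbb C,B)$ that we need are recalled in Section 4.

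## 2. Two estimates

**Lemma 1.** *Let $f\in C^1(\mathbb R)$ be bounded, with $f'(x)=\int k(\omega)e^{i\omega x}d\omega$ for some $k\in L^1(\mathbb R)$. Then $\|[f(tD),H]\|\le t\delta\|k\|_1$ for all $t>0$.*

*Proof.* Replacing $D$ by $tD$, we may assume $t=1$. For $\xi\in\operatorname{Dom}D$, the function $r\mapsto e^{irD}He^{i(\omega-r)D}\xi$ has derivative $ie^{irD}[D,H]e^{i(\omega-r)D}\xi$. Hence $\|[e^{i\omega D},H]\|\le|\omega|\delta$. Next,
$$
f(x)=f(0)+\int k(\omega)\,\frac{e^{i\omega x}-1}{i\omega}\,d\omega .
$$
After division by $x+i$, the integral converges absolutely in $C_0(\mathbb R)$. So the identity holds with $x=D$ on $\operatorname{Dom}D$. Applying it to $\xi$ and to $H\xi$ gives $\|[f(D),H]\xi\|\le\delta\|k\|_1\|\xi\|$. ∎

The lemma applies to $\phi$, with $\|k\|_1=c_\phi/2$. It also applies to $f(x)=x(1+x^2)^{-1/2}$, since $f',f'',f'''$ are integrable. Writing $F_t=tD(1+t^2D^2)^{-1/2}$, we obtain
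$$
\|[\Phi,H]\|\le\varepsilon:=\frac{c_\phi\delta}{2\rho},\qquad\qquad \lim_{t\to0}\|[F_t,H]\|=0.\tag{3}
$$

Put $\mu=\min\{g^2,\kappa^2\rho^2/4\}-C$, which is positive by (1).

**Lemma 2.** $L^2\ge\min\{1,\mu\}$.

*Proof.* Since $\Phi\Psi=\Phi$ and $D\gamma=-\gamma D$, squaring gives
$$
L^2=\Phi\big(H\Phi^2H+\kappa[D,H]\gamma\big)\Phi+\kappa^2D^2\Psi^4+1-\Psi^4.\tag{4}
$$
Represent $\mathbb L(X)$ faithfully and unitally on a Hilbert space. For a unit vector $\xi$, put $u=\|\Phi H\xi\|$ and $v=g\|\Phi\xi\|$. Then $v\le g$ and $v\le\|H\Phi\xi\|\le u+\varepsilon$. Therefore
$$
u^2\ge v^2+2v(u-v)\ge v^2-2g\varepsilon,
$$
that is, $H\Phi^2H\ge g^2\Phi^2-2g\varepsilon$. As $2g\varepsilon+\kappa\delta=C$, we get
$$
H\Phi^2H+\kappa[D,H]\gamma\ge g^2\Phi^2-C.\tag{5}
$$
Insert (5) in (4), and use $\Phi^4=\Phi^4\Psi^4$ and $\Phi^2\le\Psi^4$:
$$
L^2\ge\big(g^2\Phi^4+\kappa^2D^2-C\big)\Psi^4+1-\Psi^4 .
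$$
The function $g^2\phi(x/\rho)^4+\kappa^2x^2$ is at least $g^2$ for $|x|\le\rho/2$, and at least $\kappa^2\rho^2/4$ elsewhere. Hence $L^2\ge\mu\Psi^4+1-\Psi^4\ge\min\{1,\mu\}$. ∎

## 3. The intertwiner

For $0<t\le1$, let $L_t$ be the localizer formed with $tD$ in place of $D$, keeping $H,\kappa,\rho,\phi$ fixed. Then $L_t$ and $F_t$ are bounded, norm continuous functions of $t$. The rescaling replaces $\delta$ by $t\delta\le\delta$, so Lemma 2 gives $L_t^2\ge\min\{1,\mu\}$ for all $t$. Thus $J_t=\operatorname{sgn}L_t$ is a norm continuous path of selfadjoint unitaries, and
$$
J_1=\operatorname{sgn}L,\qquad J_t\equiv-\gamma,\qquad F_t\equiv F .
$$

Put $G=\gamma S=\operatorname{sgn}(\gamma H)$ and define
$$
\boxed{\,W_t=J_t\,(G+F_t)+(G+F_t)\,G\,}\tag{6}
$$
From $J_t^2=G^2=1$ we get
$$
J_tW_t=W_tG.\tag{7}
$$
Modulo compact operators,
$$
W_t\equiv-\gamma(\gamma S+F)+1+F\gamma S=(1-S)+F\gamma(1+S)=2\,(1-Q+F\gamma Q).\tag{8}
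$$

**Lemma 3.** *$W_t$ is invertible for all sufficiently small $t$.*

*Proof.* The operator $Y_t=-iF_t\gamma$ is selfadjoint, and $Y_t^2=F_t^2$. In terms of $Y_t$,
$$
W_t=J_t\gamma\,(S-iY_t)+(S+iY_t)\,S,\tag{9}
$$
$$
L_t\gamma=\alpha(Y_t^2)\,H\,\alpha(Y_t^2)-\eta(Y_t^2)+iY_t\,\beta(Y_t^2).\tag{10}
$$
Here $\alpha,\beta,\eta$ are the continuous real functions on $[0,1]$ whose values at $x^2/(1+x^2)$ are, respectively,
$$
\phi(x/\rho),\qquad \kappa\sqrt{1+x^2}\;\phi(x/2\rho)^2,\qquad \big(1-\phi(x/2\rho)^4\big)^{1/2}.
$$
They do not depend on $t$, and they satisfy $\alpha(0)=1$, $\eta(0)=0$ and $\beta\ge0$.

Let $\mathcal A$ be the $C^*$-algebra of bounded continuous families $(T_t)_{0<t\le1}$ in $\mathbb L(X)$, modulo those with $\|T_t\|\to0$ as $t\to0$. Write $\mathbf Y,\mathbf L,\mathbf J,\mathbf W$ for the classes of our families, and regard $H,S,\gamma$ as constant families.

By (3), $\mathbf Y$ commutes with $H$. So $\mathcal C=C^*(1,H,\mathbf Y)\subseteq\mathcal A$ is commutative. By (10) it contains $T=\mathbf L\gamma$, which is invertible by the uniform bound on $L_t^2$. Since $TT^*=\mathbf L^2$, it also contains $\mathbf J\gamma=(TT^*)^{-1/2}T$. By (9) it contains $\mathbf W$.

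Take a character of $\mathcal C$, and let $h,\sigma,y,z,w$ be its values on $H,S,\mathbf Y,\mathbf J\gamma,\mathbf W$. Then $h$ and $y$ are real, $\sigma=\operatorname{sgn}h=\pm1$, and $z$ is the phase of the nonzero number
$$
\alpha(y^2)^2h-\eta(y^2)+iy\,\beta(y^2).
$$
By (9), $w=z(\sigma-iy)+\sigma(\sigma+iy)$. There are two cases.

- If $y=0$, then $z=\sigma$, so $w=2$.
- If $y\ne0$, then, because $y\operatorname{Im}z\ge0$,
$$
\operatorname{Im}\big((\sigma+iy)\,w\big)=(1+y^2)\operatorname{Im}z+2y\neq0 .
$$

So no character vanishes on $\mathbf W$, and $\mathbf W$ is invertible. If $(V_t)$ represents its inverse, then $V_tW_t\to1$ and $W_tV_t\to1$ in norm. The lemma follows. ∎

**Proof of Theorem A.** $L$ is invertible by Lemma 2. Choose $t_0<t_1<\dots<t_m=1$ such that $W_{t_0}$ is invertible and $\|J_{t_j}-J_{t_{j-1}}\|<2$ for each $j$. The operators $R_j=\frac12(1+J_{t_j}J_{t_{j-1}})$ satisfy
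$$
\|R_j-1\|<1,\qquad R_j\equiv1,\qquad J_{t_j}R_j=R_jJ_{t_{j-1}} .
$$
Hence $W=\frac12R_m\cdots R_1W_{t_0}$ is invertible. By (7) and (8),
$$
J_1W=WG,\qquad W\equiv1-Q+F\gamma Q .
$$
The first relation shows that $W^*W$ commutes with $G$. The second, with $F^2\equiv1$ and $[F,Q]\equiv0$, gives $W^*W\equiv1$. So the unitary $U=W(W^*W)^{-1/2}$ satisfies both relations too. ∎

## 4. The index formula

### Both sides as indices

Let $T:M\to N$ be an adjointable map of countably generated Hilbert $B$-modules that is unitary modulo compacts. Its index is
$$
\operatorname{ind}T=\Big[M\oplus N,\begin{pmatrix}0&T^*\\T&0\end{pmatrix}\Big]\in KK_0(\mathbb C,B).
$$
By the definition of $KK$, the index is additive under direct sums and vanishes on unitaries. It is unchanged by compact perturbations and by composition with unitaries. We identify $K_0(B)$ with $KK_0(\mathbb C,B)$ by the standard isomorphism [Bl, §17.5],
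$$
[p]-[s(p)]\longmapsto\operatorname{ind}\big(s(p):pB^n\to s(p)B^n\big),\qquad p\in M_n(B^\sim)\text{ a projection}.
$$
The next two descriptions are standard. We recall their justifications to fix conventions.

**(a) The class of a pair of projections.** We have
$$
\Lambda(H,D)=\operatorname{ind}(\gamma_-:PX\to X_-).\tag{11}
$$
To see this, let $\mathcal D=\{(x',x)\in\mathbb L(X)\oplus\mathbb L(X):x'\equiv x\}$. By definition, $[P]-[\gamma_-]$ is the class that the inclusion $\mathbb K(X)\to\mathcal D$, $k\mapsto(0,k)$, sends to $[(\gamma_-,P)]-[(\gamma_-,\gamma_-)]$.

On projections in $M_n(\mathcal D)$, the map $(p',p)\mapsto\operatorname{ind}(p':pX^n\to p'X^n)$ is additive and invariant under unitary conjugation. It therefore defines a homomorphism on $K_0(\mathcal D)$, which vanishes on $[(\gamma_-,\gamma_-)]$. This homomorphism is compatible with adjointable isometries $X\to\ell^2(\mathbb N,B)$. For $X=\ell^2(\mathbb N,B)$, its restriction to $K_0(\mathbb K(X))=K_0(B)$ is the standard isomorphism above. This gives (11).

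**(b) Pairing with a projection.** For a projection $q\in A$,
$$
\langle[q],[X,\pi,F]\rangle=\operatorname{ind}\big(\pi(q)F\pi(q):\pi(q)X_+\to\pi(q)X_-\big).\tag{12}
$$
Indeed, $[q]$ is the class of the homomorphism $\mathbb C\to A$, $1\mapsto q$, and the Kasparov product with a homomorphism is the pullback [Bl, §18.4]. Since $[F,\pi(q)]\equiv0$, the pullback is a compact perturbation of the direct sum of $(\pi(q)X,\pi(q)F\pi(q))$ and a degenerate module.

For $q\in M_n(A)$, the same applies to $M_n(A)$ acting on $(X^n,F^{\oplus n})$. Finally, since $F^2\equiv1$, the Kasparov module extends to $A^\sim$. By functoriality of the product, its pairing with $K_0(A)\subseteq K_0(A^\sim)$ is the original pairing.

### Proof of Theorem B

The positive spectral projection of $\gamma H$ is $E=Q\gamma_++(1-Q)\gamma_-$. By Theorem A, $U$ restricts to a unitary $EX\to PX$. So by (11), $\Lambda(H,D)$ is the index of
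$$
\gamma_-UE:\;QX_+\oplus(1-Q)X_-\longrightarrow QX_-\oplus(1-Q)X_- .
$$
Again by Theorem A,
$$
\gamma_-UE\equiv\gamma_-(1-Q+F\gamma Q)E=FQ\gamma_++(1-Q)\gamma_-\equiv QFQ\gamma_++(1-Q)\gamma_- .
$$
The last operator is $QFQ\oplus1$. This proves (2).

Statement 1 follows from (2) and (12). For statement 2, apply (2) on $X^n$ to $H=2\pi(p)-1$ and to $H=2\pi(s(p))-1$, use (12) over $A^\sim$, and subtract. ∎

## 5. Complement: sharp cutoffs

The proof of the main theorem is complete. The version with a sharp cutoff [K, §10] also holds under (1). We use Kaad's interpolation between the two cutoffs.

**Corollary.** *Assume (1). Let $\Pi\in\mathbb L(X)$ be an even projection commuting with $D$, with $\Pi\Phi=\Phi$ and $\Pi\Psi=\Pi$. Then*
$$
L^\Pi=\Pi(\gamma H+\kappa D)\Pi-\gamma(1-\Pi)
$$
*is invertible, and the class of $(-\gamma,L^\Pi)$ in $K_0(B)$ is the index in (2).*

*Proof.* For $0\le r\le1$, define $L^{(r)}$ by the formula for $L$, with
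$$
\Phi_r=(1-r)\Phi+r\Pi,\qquad \Psi_r=(1-r)\Psi+r\Pi
$$
in place of $\Phi,\Psi$. These operators are compact and commute with each other, with $D$ and with $\gamma$. Also $D\Psi_r$ is bounded, $\Phi_r\Psi_r=\Phi_r$, and $\Phi\le\Phi_r\le\Psi_r\le1$. So (4) holds for $L^{(r)}$ with $\Phi_r,\Psi_r$. Since $H\Phi_r^2H\ge H\Phi^2H$, inequality (5) gives
$$
(L^{(r)})^2\ge(g^2\Phi^4+\kappa^2D^2-C)\Psi_r^4+1-\Psi_r^4\ge\min\{1,\mu\}.
$$
Thus $L^{(r)}\equiv-\gamma$ is a continuous path of selfadjoint invertibles from $L$ to $L^\Pi$. The class is constant along this path, and Theorem B applies. ∎

For $B=\mathbb C$, take $\Pi=1_{[-\rho,\rho]}(D)$ or $\Pi=1_{(-\rho,\rho)}(D)$. Counting positive eigenvalues on the finite-dimensional space $\Pi X$ gives
$$
\operatorname{ind}(QFQ:QX_+\to QX_-)=\tfrac12\operatorname{sig}\big(\Pi(\gamma H+\kappa D)\Pi\big)+\tfrac12\operatorname{sig}(\gamma\Pi).
$$
This is the Loring–Schulz-Baldes formula, with the correction term for non-invertible $D$ found in [K] (see also [vdD]).

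One can choose $\phi$ with $c_\phi\le16$ [LS1, Lemma 4]. Then (1) holds whenever $9\kappa\delta<g^2$ and $\rho\ge2g/\kappa$. This includes the classical range $12\kappa\delta\|H\|\le g^3$, $\rho>2g/\kappa$. For Hilbert space extensions to local gaps and to unbounded $H$, which are not addressed here, see [CS, SB].
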